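\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\title[Quartic del Pezzo surfaces without quadratic points]{An elementary construction of quartic del Pezzo surfaces without quadratic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutz and Viray proved that infinitely many quartic del Pezzo surfaces over $\Q$ have index $2$ and yet no closed point of degree $2$. We give a short, self-contained proof using a new family of surfaces, with one member for every positive integer. Quadratic points are excluded by a congruence modulo $4$, and the index is computed from an explicit point of degree $6$. The family contains infinitely many isomorphism classes even over $\CC$.
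\end{abstract}

\maketitle

The degrees of the closed points of a variety generate a subgroup of $\Z$, whose positive generator is called the index. One may ask when the index is itself the degree of a closed point. A smooth intersection of two quadrics has index $1$, $2$ or $4$, and in the first case it has a rational point by results of Springer, Amer and Brumer \cite{Springer, Amer, Brumer}. Creutz and Viray \cite[Theorem 1]{CV25} discovered that the corresponding statement for index $2$ fails over $\Q$. The purpose of this note is to give an elementary proof of their theorem.

\begin{thm}[Creutz--Viray]\label{thm:Intro}
The smooth intersections of two quadrics over $\Q$ with index $2$ and with no closed point of degree $2$ form infinitely many isomorphism classes.
\end{thm}

Any such variety is a quartic del Pezzo surface: curves are excluded by the Riemann--Roch theorem, and dimension at least $3$ by a theorem of Colliot-Th\'el\`ene \cite{CT}. The proof in \cite{CV25} finds a Brauer--Manin obstruction on the fourfold of lines on the quadrics through the surface. It relies on the computation of the Brauer group of this fourfold in \cite{CV23}, on a theorem about evaluation at places of good reduction, and on the Chebotarev density theorem. The index is then obtained from the Springer and Amer--Brumer theorems together with \cite[Theorem 1.1]{CV23}, which rests on the fibration method for $0$-cycles. The same Brauer group computation underlies the later examples over $\F_p(t)$ of Navone, Santicola, Shaw and Zhang \cite{NSSZ}, and the example over $\Q$ with a rational singular quadric presented in \cite[Section 6]{Lines}.

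None of these results is used below. We do keep three ideas of Creutz and Viray: the passage from quadratic points to lines on quadrics \cite[Proposition 4.4]{CV23}, the use of a pencil that splits into a binary and a ternary block \cite[Section 1]{CV25}, and a local constraint at a ramified prime (our Lemma~\ref{lem:7} is modeled on \cite[Lemma 4]{CV25}). The simplification comes from the choice of equations. The only quadratic character that matters for them is that of $-1$, their parameter is subject to no arithmetic condition, and a polynomial identity supplies a point of degree $6$.

Section~\ref{sec:family} contains the whole proof. We define surfaces $X_n$, give three local conditions that prevent a quadric through $X_n$ from containing a line, and observe that every rational quadric through $X_n$ satisfies one of them. Theorem~\ref{thm:Intro} is deduced in Section~\ref{sec:proof}. In Section~\ref{sec:complements} we compare the argument with that of \cite{CV25} and explain the shape of the equations.

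\section{A one-parameter family of quartic del Pezzo surfaces}\label{sec:family}

Fix an integer $n \ge 1$, give $\PP^4_\Q$ the coordinates $(u:v:x:y:z)$, and put $X_n := V(Q_0,Q_\infty)$, where
\begin{align*}
	Q_0 &:= u^2 + 7v^2 + 2xz + 5(x+ny)^2\,,\\
	Q_\infty &:= 14uv + x^2 - 5y^2 + 7z^2\,.
\end{align*}
We will show that every $X_n$ is smooth, has index $2$, and has no closed point of degree $2$.

\subsection{The pencil and its determinant}

Write $Q_{s,t} := sQ_0 + tQ_\infty$ and set
\[
	r := n^2s - t\,,\qquad f := 7t^2 - s^2\,,\qquad h := rf - 35st^2\,.
\]
The form $Q_{s,t}$ is the sum of a form in $u,v$ and a form $q$ in $x,y,z$. Their symmetric matrices have determinants
\begin{equation}\label{eq:blocks}
	\det\begin{pmatrix} s & 7t\\ 7t & 7s\end{pmatrix} = -7f\,,\qquad
	\det\begin{pmatrix} t+5s & 5ns & s\\ 5ns & 5r & 0\\ s & 0 & 7t\end{pmatrix} = 5h\,,
\end{equation}
so $\det Q_{s,t} = -35fh$. We will also need the two identities
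\begin{gather}
	Q_\infty + \sqrt7\,Q_0 = (x+\sqrt7\,z)^2 + \sqrt7\,(u+\sqrt7\,v)^2 - 5\bigl(y^2 - \sqrt7\,(x+ny)^2\bigr)\,,\label{eq:cone}\\
	Q_{s,t}(35t^2,\,-5st,\,0,\,f,\,0) = -175st^2f + 5rf^2 = 5fh\,.\label{eq:point}
\end{gather}

\subsection{Lines over local fields}

In this subsection $s$ and $t$ are coprime integers.

\begin{lemma}\label{lem:real}
If $f<0$, then $V(Q_{s,t})$ contains no line over $\R$.
\end{lemma}

\begin{proof}
Changing the signs of $s$ and $t$ if necessary, we have $s > \sqrt7\,|t|$. Then $r>0$ and $h<0$. By~\eqref{eq:blocks}, the form $Q_{s,t}$ is positive definite on the $3$-dimensional subspace $x=z=0$, and its determinant $-35fh$ is negative. Its signature is therefore $(4,1)$. So some real hyperplane contains no real point of the quadric, whereas a real line meets every real hyperplane in a real point.
\end{proof}

For the next two lemmas, note that a line in $\PP^4_{\Q_p}$ is a $2$-dimensional subspace of $\Q_p^5$. Its intersection $\Lambda$ with $\Z_p^5$ is a direct summand of rank $2$, so the reduction $\overline\Lambda \subset \F_p^5$ also has dimension $2$.

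\begin{lemma}\label{lem:7}
If $7 \mid f$, then $V(Q_{s,t})$ contains no line over $\Q_7$.
\end{lemma}

\begin{proof}
Here $7 \mid s$ and $7 \nmid t$, so $Q_{s,t} \equiv t(x^2-5y^2) \pmod 7$. Suppose that $Q_{s,t}$ vanishes on $\Lambda$. As $5$ is not a square modulo $7$, every vector of $\Lambda$ has $x \equiv y \equiv 0 \pmod 7$, and hence satisfies
\[
	0 = \tfrac17 Q_{s,t} \equiv \tfrac{s}{7}u^2 + 2tuv + tz^2 \pmod 7\,.
\]
The ternary form on the right is nondegenerate over $\F_7$, so it cannot vanish on the $2$-dimensional space $\overline\Lambda$.
\end{proof}

\begin{lemma}\label{lem:p}
Let $p \ne 7$ be a prime with $p \equiv 3 \pmod 4$. If $f$ has odd $p$-adic valuation, then $V(Q_{s,t})$ contains no line over $\Q_p$.
\end{lemma}

\begin{proof}
We have $7t^2 \equiv s^2 \pmod p$, so $p \nmid st$. Completing the square gives
\[
	Q_{s,t} = s(u + 7tv/s)^2 - (7f/s)v^2 + q(x,y,z)\,.
\]
After a change of the coordinates $u,v$ over $\Q_p$, this becomes $Q'(u,x,y,z) + pcv^2$, where $Q' := su^2+q$ and $c \in \Z_p^\times$. The determinant
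\[
	\det Q' = 5sh \equiv -175s^2t^2 \equiv -(5s^2)^2 \pmod p
\]
is a nonsquare in $\F_p$, because $-1$ is.

Suppose that there is a line, and form $\Lambda$ in the new coordinates. A vector with $v$ a unit and $u,x,y,z \in p\Z_p$ cannot lie in $\Lambda$, since the value of $Q'+pcv^2$ on it has valuation $1$. So forgetting $v$ maps $\overline\Lambda$ injectively to $\F_p^4$, and $Q'$ vanishes on the image. In a suitable basis of $\F_p^4$, the matrix of $Q'$ is thus $\left(\begin{smallmatrix} 0 & A\\ A^{\mathsf T} & B\end{smallmatrix}\right)$ with $2\times2$ blocks. Its determinant is the square $(\det A)^2$, a contradiction.
\end{proof}

\subsection{Lines over $\Q$ and over a cubic field}

\begin{thm}\label{thm:lines}
For $(s:t) \in \PP^1(\Q)$, the quadric $V(Q_{s,t})$ contains no line over $\Q$.
\end{thm}

\begin{proof}
Take $s,t$ to be coprime integers. If they have opposite parity, then $f = 7t^2-s^2 \equiv 3 \pmod 4$. If both are odd, then $f \equiv 6 \pmod 8$. Thus $f$ or $f/2$ is an integer congruent to $3$ modulo $4$. It follows that either $f<0$, or $f$ has odd valuation at some prime $p \equiv 3 \pmod 4$. So one of Lemmas~\ref{lem:real}, \ref{lem:7} and~\ref{lem:p} applies.
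\end{proof}

\begin{cor}\label{cor:cubic}
The cubic $h(1,T) = (n^2-T)(7T^2-1) - 35T^2$ is irreducible over $\Q$. If $\zeta$ is a root of it, then $V(Q_{1,\zeta})$ contains a line over $\Q(\zeta)$.
\end{cor}

\begin{proof}
Let $\zeta$ be any root; it is nonzero because $h(1,0) = -n^2$. By~\eqref{eq:blocks}, the matrix of $Q_{1,\zeta}$ has a nonzero kernel vector $P' \in \Q(\zeta)^5$ with $u=v=0$. By~\eqref{eq:point}, the form $Q_{1,\zeta}$ vanishes at
\[
	P := (35\zeta^2,\,-5\zeta,\,0,\,7\zeta^2-1,\,0)\,,
\]
which is not a multiple of $P'$. It therefore vanishes on the line spanned by $P$ and $P'$. Theorem~\ref{thm:lines} now shows that $\zeta \notin \Q$, and a cubic with no rational root is irreducible.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Intro}}\label{sec:proof}

\begin{cor}\label{cor:main}
The scheme $X_n$ is a smooth surface with no closed point of degree $2$.
\end{cor}

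\begin{proof}
Suppose that the gradients of $Q_0$ and $Q_\infty$ are dependent at a geometric point $P$ of $X_n$. Then the pencil is spanned by symmetric matrices $M,M'$ with $MP=0$. In a basis beginning with $P$, the first row and column of $M+\lambda M'$ are divisible by $\lambda$ and their common entry is $0$. So $\lambda^2$ divides $\det(M+\lambda M')$. But $\det Q_{s,t} = -35fh$ has no repeated root, since the forms $f$ and $h$ are irreducible over $\Q$ of different degrees. By the Jacobian criterion, $X_n$ is a smooth surface.

A closed point of degree $2$ would span a line over $\Q$. The restrictions of $Q_0$ and $Q_\infty$ to this line are binary quadratic forms with two distinct common zeros, so they are linearly dependent over $\Q$. This contradicts Theorem~\ref{thm:lines}.
\end{proof}

\begin{lemma}\label{lem:odd}
The surface $X_n$ has no closed point of odd degree.
\end{lemma}

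\begin{proof}
A number field of odd degree has a completion $k$ of odd degree over $\Q_5$, so it suffices to show that $X_n(k) = \emptyset$ for such $k$. Both the residue degree and the ramification index of $k$ are odd. Hence $7$ and $-7$, which are nonsquares modulo $5$, remain nonsquares in the residue field of $k$. So $K := k(\sqrt7)$ is an unramified quadratic extension of $k$, and $5$ has odd normalized valuation in $K$. The residues of $\pm\sqrt7$ have norm $-7$, so they are nonsquares in the residue field of $K$. Consequently $a^2 \pm \sqrt7\,b^2$ is nonzero and of even valuation whenever $a,b \in K$ are not both zero.

By~\eqref{eq:cone}, a common zero of $Q_0$ and $Q_\infty$ in $k^5$ satisfies
\[
	(x+\sqrt7\,z)^2 + \sqrt7\,(u+\sqrt7\,v)^2 = 5\bigl(y^2 - \sqrt7\,(x+ny)^2\bigr)\,.
\]
Comparing valuations, we see that both sides vanish. Thus $x+\sqrt7\,z = u+\sqrt7\,v = y = 0$, and all five coordinates are zero.
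\end{proof}

\begin{lemma}\label{lem:noniso}
The surfaces $X_n$, $n \ge 1$, lie in infinitely many isomorphism classes over $\CC$.
\end{lemma}

\begin{proof}
By adjunction, $X_n$ is embedded by its complete anticanonical system. An isomorphism between two of these surfaces is therefore linear, and identifies their pencils of quadrics and the five singular members of each. So the finite set of cross-ratios of four distinct roots of $fh$ depends only on the isomorphism class of $X_n$ over $\CC$. This set does not contain $0$.

In the coordinate $T = t/s$, the roots of $f$ are $\pm\theta$, where $\theta = 1/\sqrt7$. As $n \to \infty$, the form $h/n^2$ tends to $sf$. Hence $h$ has roots $\zeta_n \to \theta$ and $\zeta_n' \to \infty$, and the cross-ratio
\[
	\frac{(\zeta_n-\theta)(\zeta_n'+\theta)}{(\zeta_n+\theta)(\zeta_n'-\theta)}
\]
tends to $0$. Being nonzero, it takes infinitely many values.
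\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Intro}]
In view of Corollary~\ref{cor:main} and Lemma~\ref{lem:noniso}, we need only show that $X_n$ has index $2$. On the line given by Corollary~\ref{cor:cubic}, the form $Q_\infty$ has a zero defined over an extension of degree at most $2$ of the cubic field $\Q(\zeta)$. Since $Q_0+\zeta Q_\infty$ vanishes on the whole line, this zero lies on $X_n$. It defines a closed point of degree dividing $6$, and so of degree exactly $6$ by Corollary~\ref{cor:main} and Lemma~\ref{lem:odd}. A general rational plane cuts out a $0$-cycle of degree $4$ on $X_n$. The index therefore divides $2$, and it is even by Lemma~\ref{lem:odd}.
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{Comparison with \cite{CV25}}

In terms of Hilbert symbols, Lemmas~\ref{lem:real}--\ref{lem:p} show that a rational line on $V(Q_{s,t})$ would force $(-1,f)_w = 1$ at every place $w \ne 2$, while the congruence in the proof of Theorem~\ref{thm:lines} says that $(-1,f)_2 = -1$. The obstruction is thus of the kind found by Creutz and Viray, with the quaternion algebra $(-1,7T^2-1)$ in the role of their $(d,T^2+3)$. For this algebra, reciprocity reduces to the classical remark that a positive integer congruent to $3$ modulo $4$ has odd valuation at some prime congruent to $3$ modulo $4$. The two $p$-adic lemmas are direct instances of Springer's analysis of quadratic forms by their residue forms; see \cite[Chapter VI, Section 1]{Lam}.

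The argument also gives slightly more. The surfaces of \cite{CV25} are quadratic twists of one another, so they all become isomorphic over $\CC$, in contrast with Lemma~\ref{lem:noniso}. Moreover, every $X_n$ has a closed point of degree $6$. In \cite[Section 2.1]{CV25}, such points are obtained on all quartic del Pezzo surfaces over number fields under Schinzel's hypothesis, and unconditionally on finitely many of the examples by computer.

\subsection{The shape of the equations}

Under Schinzel's hypothesis, \cite[Theorem 1.2(5)]{CV23} shows that a surface without quadratic points must be cut out by a rank $4$ quadric over a quadratic field and its conjugate, where the quadric lacks smooth local points at an odd number of places. For $X_n$ this quadric is~\eqref{eq:cone}. It is the diagonal form $\langle 1,\sqrt7,-5,5\sqrt7\rangle$ over $\Q(\sqrt7)$, which is anisotropic at the prime $5$ by the proof of Lemma~\ref{lem:odd}. Its determinant is $-(5\sqrt7)^2$, which is why only the character of $-1$ appears in Lemma~\ref{lem:p}.

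The parameter $n$ enters only through the linear form $x+ny$. Varying it moves the quadric relative to its conjugate without changing the diagonal form. The surface therefore varies in moduli while the three local lemmas hold uniformly, and the primes of bad reduction of $X_n$ never have to be determined.

\end{document}
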